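\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title[Positivity of the Jacobi triple product tails]{A $q$-difference proof for the positivity of the normalized Jacobi triple product tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge1$. Ding and Sun showed that the series
\[
J_k(z,q)=\frac{\sum_{j=k}^{\infty}(-1)^{j-k}q^{\binom{j+1}{2}}(z^{-j}+\cdots+z^j)}{(zq,q/z;q)_\infty}
\]
has nonnegative coefficients, which settled Merca's stronger conjecture on the truncated Jacobi triple product. Their proof rests on a bijection of Konan, and a later proof by Zhou rests on Heine's transformation. We give a short proof that needs only shifts of summation indices and one induction. The series $J_k(z,q)$ is a sum of two positive multiples of specializations of a single power series, and this power series satisfies a $q$-difference equation with nonnegative coefficients.
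\end{abstract}

\maketitle

\section{Introduction and main results}

Euler's pentagonal number theorem may be written as
\[
(q;q)_\infty=\sum_{j=0}^{\infty}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1}).
\]
Andrews and Merca \cite{AM} found that if the sum is stopped after $k$ terms and divided by $(q;q)_\infty$, then all nonzero coefficients of positive degree have the sign $(-1)^{k-1}$. They, and also Guo and Zeng \cite{GZ}, conjectured the same behavior for Jacobi's triple product $(q^S,q^{R-S},q^R;q^R)_\infty$. Proofs were given by Mao \cite{Mao}, by Yee \cite{Yee}, and later by Wang and Yee \cite{WY}.

Merca \cite{Merca} then predicted that the tail of the triple product series stays nonnegative when it is divided by only two of the three products. We state the conjecture in the range of parameters used in \cite{DS}.

\begin{conj}\label{conj:merca}
Let $k\ge1$ and $1\le S<R$ be integers. Then
\[
\mathcal T_{R,S,k}(q)=\frac{\sum_{j=k}^{\infty}(-1)^{j-k}q^{Rj(j+1)/2-Sj}(1-q^{(2j+1)S})}{(q^S,q^{R-S};q^R)_\infty}
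\]
has nonnegative coefficients.
\end{conj}

The cases $k\le3$ are due to Ballantine and Feigon \cite{BF}, and Zhou \cite{Zhou24} proposed a two-variable refinement. The full conjecture was proved by Ding and Sun \cite{DS}, who studied the normalized tails
\begin{equation}\label{eq:J}
J_k(z,q)=\frac{\sum_{j=k}^{\infty}(-1)^{j-k}q^{T_j}\chi_j(z)}{(zq,q/z;q)_\infty},
\qquad T_j=\binom{j+1}{2},\qquad \chi_j(z)=\sum_{u=-j}^{j}z^u.
\end{equation}

\begin{theorem}[Ding and Sun \cite{DS}]\label{thm:main}
If $k\ge1$, then $[q^nz^s]J_k(z,q)\ge0$ for all $n\ge0$ and $s\in\mathbb Z$.
\end{theorem}

\begin{corollary}\label{cor:merca}
Conjecture \ref{conj:merca} is true.
\end{corollary}

We know of two earlier proofs of Theorem \ref{thm:main}. Both cut $J_k(z,q)$ into infinitely many blocks of alternating sign and compare each negative block with the positive block before it. Ding and Sun make the comparison by an injection built from Konan's bijection \cite{Konan} and an operation on Frobenius symbols. Zhou \cite{Zhou26} makes it analytically: Heine's transformation turns the blocks into basic hypergeometric series, and contiguous relations for two families of such series show that the differences are nonnegative.

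The proof given here dispenses with the blocks, and it uses no bijection and no summation or transformation formula. It works with the double series
\begin{equation}\label{eq:H}
H(x,y)=\sum_{i,j\ge0}(-1)^{i+j}q^{\binom{i+j}{2}}x^iy^j .
\end{equation}
Separating the terms with $j=0$ gives a relation for $H$, and both steps of the proof come from this relation. The first step writes the numerator of \eqref{eq:J} in terms of two values of $H$. The second is a $q$-difference equation from which the following statement can be read off.

\begin{theorem}\label{thm:F}
The series
\[
F(x,y)=\frac{H(x,qy)}{(x,y;q)_\infty}\in\mathbb Z[[x,y,q]]
\]
has nonnegative coefficients.
\end{theorem}

The series $H$ itself is not new. It is a divided difference of partial theta functions, of the kind studied by Schilling and Warnaar \cite{SW} and by Berkovich \cite{Berkovich}. For the relation just mentioned, compare the bivariate representation of partial theta functions by Wang and Ma \cite{WM}. A specialization of $H$ is also implicit in \cite{DS,Zhou26}, as explained in Section \ref{sec:remarks}. Reading positivity from $q$-difference equations is a classical method in partition theory, and Zhou \cite{ZhouConcave} recently applied it to concave compositions. Our contribution is the equation \eqref{eq:Frec} and its use together with Lemma \ref{lem:two}. No result from the literature is needed in the proofs.

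Section \ref{sec:pre} fixes the notation and records the relation for $H$. Section \ref{sec:two} gives the two-term decomposition. Section \ref{sec:proof} derives the $q$-difference equation and proves the results above, and Section \ref{sec:remarks} closes with some remarks.

\section{Formal series and partial theta functions}\label{sec:pre}

As usual, $(a;q)_n=\prod_{u=0}^{n-1}(1-aq^u)$ for $0\le n\le\infty$, and $(a,b;q)_n=(a;q)_n(b;q)_n$. All series are formal and lie in $\mathbb Z[[x,y,q]]$ or in $\mathbb Z[z,z^{-1}][[q]]$. The notation $A\succeq B$ means that $A-B$ has no negative coefficient. For integers $a,b\ge1$, the substitution $(x,y)=(zq^a,q^b/z)$ maps the first ring to the second and preserves $\succeq$.

The series $H$ is symmetric in $x$ and $y$, and
\[
\theta(x):=H(x,0)=\sum_{i\ge0}(-1)^iq^{\binom i2}x^i
\]
is the partial theta function. Since $\binom{i+j+1}{2}=\binom{i+j}{2}+i+j$, the terms of \eqref{eq:H} with $j\ge1$ add up to $-yH(qx,qy)$. This and the symmetry give
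\begin{align}
H(x,y)+yH(qx,qy)&=\theta(x),\label{eq:splitx}\\
H(x,y)+xH(qx,qy)&=\theta(y).\label{eq:splity}
\end{align}

\section{The two-term decomposition}\label{sec:two}

Write $H_m=H(zq^m,q^m/z)$ for $m\ge1$.

\begin{lemma}\label{lem:two}
For $k\ge1$,
\begin{equation}\label{eq:two}
\sum_{j=k}^{\infty}(-1)^{j-k}q^{T_j}\chi_j(z)
=q^{T_k}\chi_k(z)H_{k+1}+q^{T_{k+1}}\chi_{k-1}(z)H_{k+2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=zq^{k+1}$ and $y=q^{k+1}/z$. We have $(1-z)\chi_j(z)=z^{-j}-z^{j+1}$ and $T_{k+i}=T_k+\binom i2+(k+1)i$. Hence $1-z$ times the left side of \eqref{eq:two} is
\[
q^{T_k}\bigl(z^{-k}\theta(y)-z^{k+1}\theta(x)\bigr)
=q^{T_k}(z^{-k}-z^{k+1})H_{k+1}+q^{T_{k+1}}(z^{1-k}-z^{k})H_{k+2},
\]
where we used \eqref{eq:splitx} and \eqref{eq:splity}. Now cancel the factor $1-z$.
\end{proof}

\section{The $q$-difference equation and the proof of positivity}\label{sec:proof}

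\begin{lemma}\label{lem:rec}
We have
\begin{equation}\label{eq:Hrec}
H(x,y)=(1-x)H(qx,y)+x(q-y)H(q^2x,qy)+qxyH(q^2x,q^2y).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:splity} takes the same value at $(x,y)$ and at $(qx,y)$, so
\[
H(x,y)=H(qx,y)-xH(qx,qy)+qxH(q^2x,qy).
\]
The left side of \eqref{eq:splitx} takes the same value at $(qx,qy)$ and at $(qx,y)$, so
\[
H(qx,qy)=H(qx,y)+yH(q^2x,qy)-qyH(q^2x,q^2y).
\]
Insert the second identity into the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Replace $y$ by $qy$ in \eqref{eq:Hrec} and divide by $(x,y;q)_\infty$. The factors $1-x$ and $1-y$ cancel against the denominator, leaving
\begin{equation}\label{eq:Frec}
F(x,y)=F(qx,y)+\frac{qx}{(x;q)_2}F(q^2x,qy)+\frac{q^2xy}{(x,y;q)_2}F(q^2x,q^2y).
\end{equation}
Also, since $H(0,qy)=H(qy,0)$,
\begin{equation}\label{eq:Fbd}
F(0,y)=\frac{F(qy,0)}{1-y}.
\end{equation}

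We show that $c(i,j,n)=[x^iy^jq^n]F$ is nonnegative by induction on the total degree $i+j+n$, where $c(i,j,n)=0$ for $n<0$. The case $i=j=0$ holds because $F(0,0)=1$. If $i=0<j$, then \eqref{eq:Fbd} gives $c(0,j,n)=\sum_{l=0}^{j}c(l,0,n-l)$, and each term has total degree $n<j+n$. If $i\ge1$, extract the coefficient of $x^iy^jq^n$ in \eqref{eq:Frec}. The first term on the right contributes $c(i,j,n-i)$. In the other two terms, the multipliers have nonnegative coefficients and are divisible by $qx$. Thus $c(i,j,n)$ is a nonnegative combination of coefficients of smaller total degree, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the definition of $F$, for $m\ge1$ we have
\[
H_{m+1}=(zq^{m+1},q^m/z;q)_\infty\,F(zq^{m+1},q^m/z).
\]
Dividing \eqref{eq:two} by $(zq,q/z;q)_\infty$ therefore gives
\begin{equation}\label{eq:final}
J_k(z,q)=\frac{q^{T_k}\chi_k(z)\,F(zq^{k+1},q^k/z)}{(zq;q)_k\,(q/z;q)_{k-1}}
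+\frac{q^{T_{k+1}}\chi_{k-1}(z)\,F(zq^{k+2},q^{k+1}/z)}{(zq;q)_{k+1}\,(q/z;q)_{k}}.
\end{equation}
Both terms have nonnegative coefficients by Theorem \ref{thm:F}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:merca}]
Every monomial $q^nz^s$ of $J_k(z,q)$ has $|s|\le n$, so $J_k(q^S,q^R)$ is a well-defined power series when $1\le S<R$. It equals $\mathcal T_{R,S,k}(q)$, because
\[
q^{-Sj}(1-q^{(2j+1)S})=(1-q^S)\chi_j(q^S),\qquad
(q^S;q^R)_\infty=(1-q^S)(q^{R+S};q^R)_\infty.\qedhere
\]
\end{proof}

Formula \eqref{eq:final} also recovers the strict positivity proved by Zhou \cite{Zhou26}.

\begin{corollary}\label{cor:strict}
If $k\ge1$, $n\ge0$ and $|s|\le n+k$, then $[q^{T_k+n}z^s]J_k(z,q)>0$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:F} and \eqref{eq:Fbd} give $F(x,y)\succeq F(0,y)\succeq1/(1-y)$. Keeping only the first term of \eqref{eq:final}, we obtain
\[
J_k(z,q)\succeq\frac{q^{T_k}\chi_k(z)}{(zq,q/z;q)_k}
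\succeq\frac{q^{T_k}\chi_k(z)}{(1-zq)(1-q/z)}.
\]
The coefficient of $q^{T_k+n}$ on the right is $\chi_k(z)(z^{-n}+z^{-n+2}+\cdots+z^n)$, which contains every $z^s$ with $|s|\le n+k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The link with the earlier proofs is as follows. Up to polynomial factors in $z$, the blocks of \cite{DS,Zhou26} are the series
\[
C_r=\frac{\sum_{j\ge r}(-1)^{j-r}q^{T_j}z^{-j}}{(zq,q/z;q)_\infty},
\]
and the main step in both papers is the inequality $C_r\succeq z^2C_{r+1}$. Putting $r=k+i$ and summing over $i$ shows that
\[
\sum_{r\ge k}(-1)^{r-k}z^{2r}C_r=\frac{z^kq^{T_k}H_{k+1}}{(zq,q/z;q)_\infty}.
\]
So their alternating sum of blocks is a specialization of $H$. Once $x$ and $y$ are independent variables, the whole sum satisfies a positive recurrence, and the individual blocks never have to be evaluated or compared.

Our argument does not produce an injection, as \cite{DS} does, or a closed series expansion, as \cite{Zhou26} does. It also uses the infinite products in an essential way. It therefore leaves open Zhou's conjecture \cite{Zhou24,Zhou26} that positivity persists when the denominator of \eqref{eq:J} is replaced by $(zq,q/z;q)_d$ for a finite $d\ge2$.

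\end{document}
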